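\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Polynomial Deformations]{Polynomial Deformations of Sokolov's and Dorfman's Operators to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomial deformations of Sokolov's operator $u_xD^{-1}u_x$ that are compatible with $D$, and the resulting deformations of Dorfman's operator. Modulo Miura transformations, the infinitesimal deformations of order $\ep^{2g}$ depend on exactly $\lfloor g/6\rfloor+1$ functions of one variable. The one given by topological field theory is obstructed. Nevertheless, there are deformations to all orders with $\lfloor (g-3)/6\rfloor$ free functions in every genus $g\ge 9$.
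\end{abstract}
\maketitle

\section{Introduction}

Put $D=\pa_x$. This paper concerns the Hamiltonian operators
\[
J=D\frac1{u_x}D\frac1{u_x}D,\qquad S=u_xD^{-1}u_x
\]
of Dorfman \cite{Do} and Sokolov \cite{So}. They satisfy $J=DS^{-1}D$, and $D$, $S$, $J$ are all Hamiltonian structures of the Riemann hierarchy $u_{t_n}=u^nu_x$ (see \cite{ON,Ch2}). Two lines of earlier work bear on their deformations.

\begin{itemize}
\item The quasi-Miura transformation of topological field theory,
\begin{equation}\label{tft}
u=v+\frac{\ep^2}{24}(\log v_x)_{xx}+O(\ep^4),
\end{equation}
takes the Riemann hierarchy to the KdV hierarchy and preserves $D$ \cite{DZ}. Chang \cite{Ch1} proved that the transformed operator $J(\ep)$ is Hamiltonian and compatible with $D$ up to $O(\ep^4)$. In \cite{Ch2} he found
\begin{equation}\label{S1}
S(\ep)=u_xD^{-1}u_x+\frac{\ep^2}{12}(Du_{xx}+u_{xx}D)+O(\ep^4)
\end{equation}
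and concluded that $S(\ep)$ is not Hamiltonian. We shall see that this conclusion comes from a lost factor of $2$.

\item The polynomial deformations of a scalar semisimple pencil of hydrodynamic type are quasi-trivial and unobstructed, and they are classified by one function, which enters at order $\ep^2$ \cite{Lo,DLZ,LZ2,CPS}. The classification was extended in \cite{LSV} to localizable semisimple pencils, which may have nonlocal terms such as $S$. It does not apply to $S+\la D$, whose characteristic root is constant. Some local non-semisimple pencils with two components are studied in \cite{DLS}.
\end{itemize}

Although \eqref{tft} has a pole at $u_x=0$, the correction in \eqref{S1} is polynomial. This suggests asking for all polynomial deformations of $S$.

To state the problem, let $\cO$ be the ring of holomorphic functions of $u$ on a disc, let $u_k=D^ku$, and put
\[
\cA=\cO[u_1,u_2,\dots],\qquad \cB=\cA[u_1^{-1}],\qquad \deg u_k=k,\quad\deg D=1 .
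\]
A \emph{quasi-Miura transformation} is a substitution $v=u+\sum_{g\ge1}\ep^{2g}X_g$ with $X_g\in\cB$ of degree $2g$. It is a \emph{Miura transformation} if all $X_g\in\cA$. A \emph{polynomial deformation} of $S$ is a series
\[
S_\ep=S+\sum_{g\ge1}\ep^{2g}A_g,\qquad A_g\in\cA[D],\quad A_g^*=-A_g,\quad \deg A_g=2g+1,
\]
such that $S_\ep+\la D$ is Hamiltonian for all $\la$. Two of them are \emph{equivalent} if they are related by a Miura transformation preserving $D$. Nothing is lost by fixing $D$, since its own deformations are Miura trivial \cite{Ge}. Each $S_\ep$ gives a deformation $J_\ep=DS_\ep^{-1}D$ of Dorfman's operator, whose symplectic operator $J_\ep^{-1}=D^{-1}S_\ep D^{-1}$ has polynomial coefficients.

Do nontrivial polynomial deformations exist, and how many parameters do they have? Our answers are as follows.

\begin{itemize}
\item Every quasi-Miura transformation takes $D,S,J$ to compatible Hamiltonian operators, to all orders, and every polynomial deformation arises in this way (Theorem \ref{T1}).
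\item The nontrivial infinitesimal deformations of order $\ep^{2g}$ are parametrized by functions $a_{g,n}\in\cO$ with $0\le 6n\le g$ (Theorem \ref{T2}).
\item The functions $a_{1,0}$ and $a_{2,0}$ are obstructed. In particular, \eqref{S1} has no polynomial continuation. On the other hand, all the functions $a_{g,n}$ with $6n\le g-9$ can be prescribed at once, and they give pairwise inequivalent deformations to all orders (Theorem \ref{T3}).
\end{itemize}

The method is to expand everything at a critical point of $u(x)$. The Laplace transform and the symplectic form used there are modelled on Givental's formalism \cite{Gi}. The idea of deforming by an area-preserving map that is singular in a parameter is taken from Penrose's nonlinear graviton construction \cite{Pe,DM}. Conditions obtained by letting two critical points collide appear, in a different problem, in \cite{Ja}.

\section{Deformations under quasi-Miura Transformations}

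We use the hodograph transformation, whose action on Hamiltonian operators is classical \cite{Ol,LSV}. Take $u$ as the independent variable and put
\[
\rho=\frac1{u_1},\qquad \pa=\rho D,\qquad \rho_k=\pa^k\rho .
\]
Then $\cB=\cO[\rho^{\pm1},\rho_1,\rho_2,\dots]$, and $\int f\,dx=\int f\rho\,du$ identifies the spaces of local functionals $\cB/D\cB$ and $\cB/\pa\cB$. We write $f_*$ for the Fr\'echet derivative with respect to $\rho$, and $\dagger$ for the adjoint with respect to $du$. Each $\rho_k$ has degree $-1$, so an element of degree $d$ satisfies Euler's identity $f_*\rho=-d\,f$.

A flow $u_t=X$ acts on functionals as $\rho_t=-\pa(\rho X)$. Hence $\de G/\de u=\pa(\de G/\de\rho)$, and $u_1\,\de G/\de u=D(\de G/\de\rho)$. The bracket defined by $S$ therefore takes local functionals to local functionals, as in \cite{LZ1}. By ``Hamiltonian'' we mean that the bracket on local functionals satisfies the Jacobi identity. The bracket of an operator $u_1B$ is
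\begin{equation}\label{br}
\{F,G\}=-\int\frac{\de F}{\de\rho}\,\pa B\pa\,\frac{\de G}{\de\rho}\,du ,
\end{equation}
and $S$, $D$, $J$ correspond to $B=\pa^{-1}$, $\pa$, $\pa^3$.

Call $e\in\cB$ a \emph{generator of genus $g$} if it has degree $2g-1$ and $C=e_*$ satisfies $C^\dagger=C$. For $g\ge2$ this means that $e=\de K/\de\rho$, where $K=(2-2g)^{-1}\int e\rho\,du$. The flow
\[
V_e:\qquad \rho_t=\pa^3e,\quad\text{that is,}\quad u_t=-D\pa e,
\]
preserves $D$. A finite or $\ep$-adically convergent product of factors $\exp(\ep^{2g}V_e)$ will be called a \emph{canonical transformation}. On functionals it acts as a quasi-Miura transformation preserving $D$. In the hodograph variable it has the form
\[
\rho\mapsto\sigma=\rho+\pa^3E,\qquad E\in\ep^2\cB[[\ep^2]] .
\]
Its linearization $\Lambda=1+\pa^3E_*$ satisfies $\Lambda\pa^3\Lambda^\dagger=\pa^3$, whence
\begin{equation}\label{inv}
(\Lambda^\dagger)^{-1}=1+E_*\pa^3,\qquad \Lambda^{-1}=1-\pa^3E_*^\dagger .
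\end{equation}
The transform $u_1B$ of $S$ is determined by $\pa B\pa=\Lambda^{-1}\pa(\Lambda^\dagger)^{-1}$. Thus
\begin{equation}\label{B}
B=\pa^{-1}+E_*\pa^2-\pa^2E_*^\dagger-\pa^2E_*^\dagger\pa E_*\pa^2 .
\end{equation}
In particular, a factor $\exp(\ep^{2g}V_e)$ changes $B$ by $\ep^{2g}[C,\pa^2]+O(\ep^{2g+2})$.

\begin{lemma}\label{L1}
Let $A\in\cB[D]$ be skew-adjoint of degree $2g+1\ge3$. Suppose that $S+\la D+\ep^{2g}A$ satisfies the Jacobi identity up to $O(\ep^{2g+2})$ for all $\la$. Then $A=u_1[e_*,\pa^2]$ for a unique generator $e$ of genus $g$.
\end{lemma}

\begin{proof}
Put $B=\rho A$, and let $B_*[\eta]$ be its derivative in the direction $\rho_t=\eta$. Apply the Jacobi identity to three functionals $\int h_i(u)\,dx$, and put $\xi_i=h_i'$. These functionals commute for $S$ and for $D$, so we get
\[
\sum_{\rm cyc}\int\xi_1B_*[\xi_3]\xi_2\,du=0,\qquad
\sum_{\rm cyc}\int\xi_1B_*[\pa^2\xi_3]\xi_2\,du=0 .
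\]
After integration by parts each sum reads $\int\xi_3Z\,du$. Its vanishing for all $\xi_3$ gives $Z_*=0$, and so $Z=0$ by Euler's identity. Hence the $\xi_i$ may be treated as differential indeterminates.

Let $p_i$ denote the operation $\xi_i\mapsto\pa\xi_i$. Trilinear forms modulo total derivatives are identified with $\cB[p_1,p_2]$, on which $p_3$ acts as $-p_1-p_2-\pa$. Let $\theta_{12}=\int\xi_1B_*[\xi_3]\xi_2\,du$, and let $\theta_{23},\theta_{31}$ be its cyclic permutations. Eliminating $\theta_{31}$ from the two identities gives
\[
(p_3^2-p_2^2)\theta_{12}=(p_2^2-p_1^2)\theta_{23}.
\]
The leading part $p_1(p_1+2p_2)$ of $p_3^2-p_2^2$ is prime to $p_2^2-p_1^2$. So $p_3^2-p_2^2$ is injective modulo $p_2^2-p_1^2$, and there is a unique $\theta$ with
\[
\theta_{12}=(p_2^2-p_1^2)\theta,\qquad\theta_{23}=(p_3^2-p_2^2)\theta .
\]
These two equations show that $\theta$ is cyclically invariant. Since $\theta_{12}$ is skew in $\xi_1,\xi_2$, the form $\theta$ is totally symmetric.

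Write $\theta=\int\xi_1C_{\xi_3}\xi_2\,du$, so that $B_*[\eta]=[C_\eta,\pa^2]$. Taking $\eta=\rho$ gives $B=[C,\pa^2]$ with $C=-C_\rho/(2g)=C^\dagger$. Then $C_*[\eta]-C_\eta$ commutes with $\pa^2$. A nonzero operator commuting with $\pa^2$ has a constant leading coefficient, while this one is linear in $\eta$. Hence $C_*[\eta]=C_\eta$. By symmetry,
\[
C_*[\eta]\rho=C_*[\rho]\eta=-2g\,C\eta ,
\]
so $e=C\rho/(1-2g)$ satisfies $e_*=C$. Uniqueness follows from the same remark on leading coefficients and from Euler's identity.
\end{proof}

\begin{theorem}\label{T1}
(1) Every quasi-Miura transformation takes $D$, $S$, $J$ to pairwise compatible Hamiltonian operators, to all orders in $\ep$.

(2) Every polynomial deformation $S_\ep$ is the image of $S$ under a canonical transformation. Consequently $J_\ep$ is Hamiltonian and is compatible with $D$ and $S_\ep$.
\end{theorem}

\begin{proof}
(1) This part is elementary. By \eqref{br}, every linear combination of $D,S,J$ has constant coefficients in the variable $\rho$, and so is Hamiltonian. An invertible substitution transports these brackets together with their Jacobi identities. If $L$ is the linearization of $u$ as a function of $v$, an operator $\Pi$ becomes $L\Pi L^*$. Since $L(v_x)=u_x$, we have $L\circ v_x=u_x+MD$ for a series $M$ of differential operators. Hence
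\[
Lv_xD^{-1}v_xL^*=u_xD^{-1}u_x+Mu_x-u_xM^*-MDM^* ,
\]
and the nonlocal term keeps its form.

(2) Suppose that a canonical transform of $S$ agrees with $S_\ep$ below order $\ep^{2g}$. The difference at order $\ep^{2g}$ satisfies the hypothesis of Lemma \ref{L1}, so one more factor $\exp(\ep^{2g}V_e)$ removes it. Induction on $g$ gives the transformation. It takes $J=DS^{-1}D$ to $J_\ep$, and (1) applies.
\end{proof}

\noindent{\bf Remark:} In \cite{Ch2} the variational derivative of $\frac12u_x\Theta\wedge D^{-1}(u_x\Theta)$ is given as $-\frac12\Theta_x\wedge D^{-1}(u_x\Theta)$. The two factors $u_x$ contribute equally, and the correct value is twice this. With that value the tri-vector computed there for \eqref{S1} vanishes, and so does the one computed for the pair $S,J$. For the compatibility of such nonlocal operators see also \cite{DSK}.

\section{Infinitesimal Deformations}

An \emph{infinitesimal deformation of genus $g$} is an operator $A$ as in Lemma \ref{L1} whose coefficients lie in $\cA$. It is \emph{trivial} if it is produced by a Miura transformation $v=u+\ep^{2g}X+\cdots$ preserving $D$. Let $H_g$ be the space of infinitesimal deformations modulo trivial ones.

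A polynomial vector field of positive degree that preserves $D$ has the form $X=D\,\de G/\de u$ with $G$ polynomial \cite{Ge}. By the uniqueness in Lemma \ref{L1},
\begin{equation}\label{triv}
A=u_1[e_*,\pa^2]\ \text{ is trivial}\iff \pa e\in\cA .
\end{equation}

\subsection*{Expansion at a critical point}
Near a nondegenerate critical point of $u(x)$ there is a coordinate $\ze$ with
\begin{equation}\label{germ}
u=c+\frac{\ze^2}2,\quad dx=\sum_{j\ge0}r_j\ze^j\,d\ze,\quad
\rho=\sum_{j\ge0}r_j\ze^{j-1},\quad \pa=\frac1\ze\frac{d}{d\ze}.
\end{equation}
We regard $c,r_0,r_1,\dots$ as independent variables. Put $R=\cO[r_0^{\pm1},r_1,r_2,\dots]$, where the functions in $\cO$ are evaluated at $c$, and put $R_+=R[[\ze]]$. Formula \eqref{germ} defines a homomorphism $\cB\to R((\ze))$. Here $u_1$ is $\ze$ times a unit of $R_+$, and at $\ze=0$
\[
u_2=r_0^{-2},\qquad u_{j+2}=-(j+2)\,j!\,r_0^{-j-3}r_j+(\text{terms in }r_0,\dots,r_{j-1})\quad(j\ge1).
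\]
So $\cA/(u_1)$ embeds in $R$. We may therefore regard $\cB$ as a subring of $R((\ze))$, and then $\cB\cap R_+=\cA$. Testing on the powers of $x=r_0\ze+\cdots$ shows that an operator $u_1B\in\cB[D]$ is polynomial if and only if
\begin{equation}\label{reg}
BR_+\subset\ze^{-1}R_+ .
\end{equation}
We call a series \emph{invariant} if it is fixed by $\ze\mapsto-\ze$, $r_j\mapsto(-1)^{j+1}r_j$. All elements of $\cB$ are invariant. By the formulas above, the invariant elements of $R$ form the ring $\cO[u_2^{\pm1},u_3,\dots]$.

A \emph{variation} is a derivation $\de=\alpha\,\pa/\pa c+\sum_{j\ge0}\alpha_j\,\pa/\pa r_j$ with coefficients in $R$, or in $R[[\ep^2]]$ when series in $\ep$ are considered. We extend it to Laurent series by $\de u=0$, that is, $\de\ze=-\alpha/\ze$. It commutes with $\pa$, and $\de f=f_*\de\rho$ for $f\in\cB$. Since
\begin{equation}\label{drho}
\de\rho=\sum_j\alpha_j\ze^{j-1}-\alpha\sum_j(j-1)r_j\ze^{j-3},
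\end{equation}
the map $\de\mapsto\de\rho$ is a bijection onto
\[
T=R\ze^{-3}\oplus\ze^{-1}R_+=\pa(\ze^{-1}R_+)=\pa^2R_+ .
\]
Let $\Res y\,du$ be the coefficient of $\ze^{-2}$ in $y$, and put $\langle y_1,y_2\rangle=\Res y_1y_2\,du$. The residue kills the image of $\pa$ and commutes with variations. The spaces $R_+$ and $\ze^{-1}R_+$ are the annihilators of each other. A functional $K=\int k\,du$ has a well defined \emph{residue} $\ka=\Res k\,du\in R$, and
\begin{equation}\label{dk}
\de\ka=\langle e,\de\rho\rangle,\qquad e=\de K/\de\rho .
\end{equation}

Besides the degree, for which $\deg r_j=-1$ and $\deg\ze=0$, we use a \emph{weight}. Coefficients in $\cO$ have weight $0$, and
\[
{\rm wt}\,u_k=3-k,\quad{\rm wt}\,\rho_k=-2-3k,\quad
{\rm wt}\,r_j=-\tfrac{3j+1}2,\quad{\rm wt}\,\ze=\tfrac32 .
\]
An expression has weight $\ge m$ if all its monomials do. The embedding $\cB\subset R((\ze))$ does not lower weights, and $\pa$ lowers them by at most $3$. The formulas for $u_k$ at $\ze=0$ are homogeneous in weight.

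\begin{lemma}\label{L2}
An invariant $\ka\in R$ of weight $\ge-1$, written in terms of $u,u_2,u_3,\dots$, is the residue of the functional
\begin{equation}\label{lift}
K=\int\frac{\ka\,u_2}{u_1}\,dx=\int\frac{\ka\,u_2}{u_1^2}\,du ,
\end{equation}
whose density lies in $\cB$.
\end{lemma}

\begin{proof}
The variables $u_3,u_4,\dots$ have weight $\le0$. So $\ka u_2$, which has weight $\ge0$, contains no negative power of $u_2$. Finally, $u_2\,dx/u_1=d\log u_1$ has a simple pole with residue $1$.
\end{proof}

Write $y=y^++y^-$ for the even and odd parts of a series in $\ze$. On odd series define
\[
\cL\,\ze^{2k-1}=(2k-1)!!\,z^k\,e^{-c/z}\qquad(k\in\mathbb Z),
\]
where $(2k-1)!!\,(-2k-1)!!=(-1)^k$ and $(-1)!!=1$. One checks on monomials that $\cL$ commutes with variations, and that
\begin{equation}\label{lap}
\cL\pa=z^{-1}\cL,\qquad \langle y_1,y_2\rangle=[z^0]\,(\cL y_1)(z)\,(\cL y_2)(-z).
\end{equation}
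The series $f=\cL\rho^-$ is the saddle point expansion of $(2\pi z)^{-1/2}\int e^{-u/z}dx$. It can be written uniquely as
\begin{equation}\label{PQ}
f=\sqrt P\,e^{-Q/z},\qquad P=\sum_{n\ge0}P_nw^n,\quad Q=\sum_{n\ge0}Q_nw^n,\quad w=z^2 .
\end{equation}
Thus $P=f(z)f(-z)$, $\sqrt{P_0}=r_0$ and $Q_0=c$. The passage from $c,r_0,r_2,r_4,\dots$ to $Q_0,\sqrt{P_0},Q_1,P_1,\dots$ is triangular and invertible. So the $P_n$, $Q_n$ and $r_{2k+1}$ serve as coordinates. The series $P$ and $Q$ have degrees $-2$ and $0$. If we put ${\rm wt}\,z=3$, then $P$ has weight $-1$ and $Q-c$ has weight $3$.

\begin{theorem}\label{T2}
For every $g\ge1$ we have $H_g\cong\cO^{\lfloor g/6\rfloor+1}$. More precisely:

(1) The infinitesimal deformations of genus $1$ are those with generator $e=a(u)u_1$, namely
\[
A=Dh+hD,\qquad h=a'u_1^2+2au_2 .
\]
Only $a=0$ gives a trivial one.

(2) For $g\ge2$, taking the residue of the functional $K$ of the generator identifies $H_g$ with the space of sums
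\begin{equation}\label{kap}
\ka=\sum_{n}[w^n]\,a_n(Q)P^{1-g},\qquad a_n\in\cO,
\end{equation}
taken over $0\le n\le g/6$. A representative of the class \eqref{kap} is generated by \eqref{lift}.
\end{theorem}

Formula \eqref{S1} is the case $a=1/24$ of (1). For $n=0$ the functional \eqref{lift} is $\int a_0(u)u_{xx}^g u_x^{-1}dx$. The generators of genus $1$ and $2$ also occur in Dubrovin's study of Hamiltonian perturbations of the Riemann equation \cite{Du}.

The proof needs an estimate.

\begin{lemma}\label{L3}
Let $b_0=1$ and $b_k/b_{k-1}=(6k-1)(6k-3)(6k-5)/(96k)$. For integers $1\le m\le6n$, the coefficient of $X^n$ in $(\sum_{k\ge0}b_kX^k)^{-m}$ is negative.
\end{lemma}

\begin{proof}
Put $b=\sum_{k\ge1}b_kX^k$. The ratios $b_k/b_{k-1}$ increase, so $b_ib_{k-i}\le b_1b_{k-1}$ for $0<i<k$. As $b_1=5/32$, we get for $k\ge2$
\[
[X^k]\,Xbb'\le\frac{k(k-1)}2b_1b_{k-1}
=\frac{15k^2(k-1)\,b_k}{2(6k-1)(6k-3)(6k-5)}\le\frac{b_k}{16}.
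\]
Here we used $6k-1\ge5k$, $6k-3\ge4k$ and $6k-5\ge6(k-1)$. Multiplying by $(j+1)b^{j-1}$ gives $n[X^n]b^{j+1}\le\frac{j+1}{16}[X^n]b^j$. The coefficient in question is $\sum_{j=1}^n(-1)^jN_j$ with $N_j=\binom{m+j-1}{j}[X^n]b^j>0$. It is negative because $N_{j+1}/N_j\le(m+j)/(16n)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) For $M=\sum m_j\pa^j$ put $\tr_jM=\int m_j\,du$. All $\tr_j$ vanish on commutators with $\pa^2$. If $A=\alpha D^n+\cdots$ has order at most $n$, then $\tr_n(\rho A)=\int\alpha u_1^n\,dx$. For $\alpha\in\cO$ and $n\ge2$ this is zero only when $\alpha=0$. Since skew-adjoint operators have odd order, a skew-adjoint $A\in\cA[D]$ of odd degree $n\ge3$ satisfies
\begin{equation}\label{ord}
\tr_n(\rho A)=0\ \Longrightarrow\ {\rm ord}\,A\le n-2 .
\end{equation}
For $g=1$ it follows that $A$ has order at most $1$. Then $C=e_*$ has order $0$, and $e=a(u)u_1$. Now $C=-au_1^2$ gives the stated $A$. Since $\pa e=a'u_1+au_2/u_1$, the last claim follows from \eqref{triv}.

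(2) Let $e=\de K/\de\rho$ be any generator of genus $g\ge2$, let $C=e_*$, and let $\ka$ be the residue of $K$. It has degree $2g-2$.

\smallskip
\emph{Step 1: $u_1[C,\pa^2]$ is polynomial if and only if $\ka$ is a finite sum \eqref{kap}, with no restriction on $n$.}
By \eqref{reg}, polynomiality means
\begin{equation}\label{sym}
\langle\pa^2\xi_1,C\xi_2\rangle=\langle\xi_1,C\pa^2\xi_2\rangle\qquad(\xi_1,\xi_2\in R_+).
\end{equation}
Suppose this holds, and take $\xi_1=\ze^{2k}$. Since $R_+\subset T=\pa^2R_+$, induction on $k\ge0$ gives $\langle\ze^{2k},CT\rangle=0$. As $\rho\in T$ and $C\rho=(1-2g)e$, formula \eqref{dk} shows that $\ka$ does not depend on the $r_{2k+1}$.

Conversely, suppose that $\ka$ does not depend on the $r_{2k+1}$. Then $\langle e,y\rangle=0$ for all even $y\in R_+$. Variations preserve the set of such $y$, so applying them gives $\langle y,CT\rangle=0$. Hence \eqref{sym} needs to be checked only for odd $\xi_1,\xi_2$.

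Write $(Y^1,Y^2)=(P,Q)$ and $y_i^\alpha=\pa\rho^-/\pa Y_i^\alpha$. By \eqref{PQ},
\[
\cL y_i^1=w^if/(2P),\qquad \cL y_i^2=-w^if/z .
\]
So $\pa^2y_{i+1}^\alpha=y_i^\alpha$, and the $y_i^\alpha$ with $i\ge1$ form a topological $R$-basis of the odd part of $R_+$. Differentiating \eqref{dk} gives
\[
\frac{\pa^2\ka}{\pa Y_i^\alpha\pa Y_j^\beta}
=\langle y_i^\alpha,Cy_j^\beta\rangle
+\Big\langle e,\frac{\pa^2\rho^-}{\pa Y_i^\alpha\pa Y_j^\beta}\Big\rangle .
\]
By \eqref{PQ}, the last term depends on $i,j$ only through $i+j$. Therefore \eqref{sym} is equivalent to
\begin{equation}\label{han}
\frac{\pa^2\ka}{\pa Y_i^\alpha\pa Y_{j+1}^\beta}=\frac{\pa^2\ka}{\pa Y_{i+1}^\alpha\pa Y_j^\beta}\qquad(i,j\ge0).
\end{equation}

Every sum \eqref{kap} satisfies \eqref{han}. Conversely, let $\ka$ satisfy \eqref{han}, and let $n\ge1$ be the largest lower index on which it depends. By \eqref{han}, the derivatives $\pa\ka/\pa Y_n^\alpha$ depend only on $P_0,Q_0$, and the form $\sum_\alpha(\pa\ka/\pa Y_n^\alpha)\,dY_0^\alpha$ is closed. By homogeneity it equals $d(a_n(Q_0)P_0^{1-g})$ for some $a_n\in\cO$. Subtracting $[w^n]a_n(Q)P^{1-g}$ lowers $n$. When $n=0$, homogeneity gives $\ka=a_0(Q_0)P_0^{1-g}$. The $a_n$ are clearly unique.

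\smallskip
\emph{Step 2: the deformation is trivial if and only if $\ka=0$.}
By \eqref{dk} and homogeneity, $\ka=0$ if and only if $e$ annihilates $T=\pa(\ze^{-1}R_+)$. This says that $\pa e\in R_+$, which is condition \eqref{triv}.

\smallskip
\emph{Step 3: all terms with $6n\le g$ occur.}
The term $[w^n]a_n(Q)P^{1-g}$ is invariant and has weight $\ge g-1-6n\ge-1$. So Lemma \ref{L2} applies.

\smallskip
\emph{Step 4: no other terms occur.}
Let $\ka=\Res k\,du$ with $k\in\cB$ have the form \eqref{kap}. Let $N$ be the largest index with $a_N\ne0$, and suppose that $6N>g$. Choose $c_0$ with $a_N(c_0)\neq0$, and consider the functions $u(x)$ given by
\[
u=c_0+\frac{s^3}3-ts,\qquad x=s+\frac{\beta s^2}2 .
\]
For small $\beta$ and small $t\ne0$ there are two nondegenerate critical points $s_\pm=\pm\sqrt t$. The sum $\ka_++\ka_-$ of the values of $\ka$ at these points is $\frac1{2\pi i}\oint k\,du$, taken over a fixed small circle in the $s$-plane. It is therefore holomorphic at $t=\beta=0$.

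We compute $P$ at these points. Let $F$ be the value of $f$ for $\beta=0$, and let $\bar F(z)=F(-z)$. The integral representation of $f$ gives
\[
f=F+\beta zF_t,\qquad wF_{tt}=tF,\qquad w\bar F_{tt}=t\bar F .
\]
The Wronskian $z(F_t\bar F-F\bar F_t)$ is independent of $t$, and it is a power series in $z/t^{3/2}$. So it equals its constant term $2s_\pm/u_{ss}(s_\pm)=1$. The product $F\bar F$ solves $wq_{ttt}=4tq_t+2q$, and it is $1/(2s_\pm)$ times a power series in $w/t^3$ with constant term $1$. The equation gives the recursion of Lemma \ref{L3} for the coefficients. Hence
\[
P_\pm=\pm q+\beta+O(\beta^2),\qquad q=\frac1{2\sqrt t}\sum_{k\ge0}b_k\frac{w^k}{t^{3k}} .
\]

Give $s,t,\beta,z$ the weights $1,2,-1,3$. Then $P_\pm$ and $Q_\pm-c_0$ are homogeneous of weights $-1$ and $3$. Expand the $a_n$ at $c_0$. The component of $\ka_++\ka_-$ of weight $g-1-6N$ is
\[
a_N(c_0)\,[w^N]\big(P_+^{1-g}+P_-^{1-g}\big),
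\]
because all other terms have greater weight. If $g$ is odd, its coefficient of $\beta^0$ is $2a_N(c_0)[w^N]q^{1-g}$. If $g$ is even, its coefficient of $\beta^1$ is $2(1-g)a_N(c_0)[w^N]q^{-g}$. By Lemma \ref{L3}, these are nonzero multiples of $t^{(g-1)/2-3N}$ and $t^{g/2-3N}$ respectively. Both exponents are negative, which is a contradiction.
\end{proof}

\section{Deformations to All Orders}

\begin{theorem}\label{T3}
(1) Every polynomial deformation is equivalent to one of the form $S+O(\ep^6)$. A nonzero infinitesimal deformation of genus $1$ has no polynomial continuation even to order $\ep^4$. In particular, the coefficient of $\ep^4$ in the operator $S(\ep)$ given by \eqref{tft} has a pole at $u_x=0$.

(2) Every family of functions
\[
a=\{a_{g,n}\in\cO:\ n\ge0,\ g\ge6n+9\}
\]
determines a polynomial deformation $S^a_\ep$, with $S_\ep^0=S$. If two families first differ in genus $g$, then their deformations agree below order $\ep^{2g}$, and the difference at that order is the class \eqref{kap} whose parameters are the differences of the $a_{g,n}$. Distinct families give inequivalent deformations.
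\end{theorem}

For the second part we need a criterion for polynomiality. Say that a series $\tau\in R((\ze))[[\ep^2]]$ is \emph{stable} if the set $T_\tau$ of all its variations $\de\tau$ has the property
\[
y\in R((\ze))[[\ep^2]],\quad\pa^2y\in T_\tau\quad\Longrightarrow\quad y\in T_\tau .
\]

\begin{lemma}\label{L4}
If $\rho\mapsto\sigma$ is a canonical transformation and $\sigma$ is stable, then the transform of $S$ is a polynomial deformation.
\end{lemma}

\begin{proof}
Here $T_\sigma=\Lambda T[[\ep^2]]$. Given $\xi\in R_+$, choose $h\in R_+$ with $\pa h=\xi$. With $B$ as in \eqref{B}, put $y=\Lambda\pa B\pa h$. By \eqref{inv},
\[
\pa^2y=\pa^3(1+E_*\pa^3)h=\Lambda\pa^2\xi\in T_\sigma .
\]
Hence $y\in T_\sigma$, and so $\pa B\pa h\in T[[\ep^2]]$. It follows that $B\pa h=h+(B-\pa^{-1})\xi$ lies in $\ze^{-1}R_+[[\ep^2]]$. By \eqref{reg}, the operator $u_1(B-\pa^{-1})$ is polynomial. The Jacobi identity holds by Theorem \ref{T1}.
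\end{proof}

We also need the skew-symmetric form
\[
\Omega(y_1,y_2)=\langle\pa^{-3}y_1,y_2\rangle
\]
on $\pa^3R((\ze))$. This space consists of the series with no terms $\ze^{-2},\ze^{-4},\ze^{-6}$, so the choice of primitive does not matter. An element $y=\pa^3h$ is $\Omega$-orthogonal to $T=\pa^2R_+$ exactly when $\pa^2h\in\ze^{-1}R_+$, that is, when $y\in T$. Thus
\begin{equation}\label{lag}
T^\perp=T .
\end{equation}
Say that $\tau$ is \emph{isotropic} if $\Omega(\de_1\tau,\de_2\tau)=0$ for all variations $\de_1,\de_2$. For a canonical transformation, $\Lambda\pa^3=\pa^3(\Lambda^\dagger)^{-1}$ shows that $\Lambda$ preserves $\Omega$. So $\sigma$ is isotropic.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $g=1$ or $2$, and suppose that $A_j=0$ for $j<g$. By Theorem \ref{T2}, after a Miura transformation $A_g$ is generated by $e=au_1$ if $g=1$, and by $K=\int a\rho_1^2\rho^{-4}du$ if $g=2$. Thus
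\[
C=\mu,\ \ \mu=-au_1^2\quad(g=1);\qquad
C=\pa\mu\pa+\nu,\ \ \mu=-2au_1^4\quad(g=2),
\]
with $\nu\in\cB$. We show that $a=0$.

By Theorem \ref{T1}, $S_\ep$ is given by \eqref{B} with $E=\ep^{2g}e+\cdots$. The identity $\Lambda^{-1}\Lambda=1$ and \eqref{inv} give $E_*-E_*^\dagger=E_*^\dagger\pa^3E_*$. So, modulo commutators with $\pa^2$,
\[
B-\pa^{-1}\equiv E_*^\dagger\pa[\pa^2,E_*]\pa^2,\qquad
\rho A_{2g}\equiv C\pa[\pa^2,C]\pa^2 .
\]
With $\mu'=\pa\mu$, the last operator is
\begin{align*}
&2\mu\mu'\pa^4+3\mu\mu''\pa^3+\cdots&&(g=1),\\
&2\mu\mu'\pa^8+(9\mu\mu''+2\mu'^2)\pa^7+\cdots&&(g=2).
\end{align*}
In both cases
\[
\tr_{4g+1}(\rho A_{2g})=0,\qquad
\tr_{4g-1}(\rho A_{2g})=-(4g-1)\int\frac{(D\mu)^2}{u_1}\,dx .
\]
By \eqref{ord}, $A_{2g}=(\alpha u_2+\tilde\alpha u_1^2)D^{4g-1}+\cdots$ with $\alpha,\tilde\alpha\in\cO$. After integration by parts, the left side of the second equation has a density depending only on $u$ and $u_1$. Its variational derivative therefore does not contain $u_4$. The density on the right is quadratic in $u_2$, and its leading term is a nonzero multiple of $a^2u_1^{4g-3}u_2^2$. Its variational derivative contains $u_4$ unless $a=0$.

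For $g=1$ the argument uses only the terms up to order $\ep^4$, which gives the remaining assertions of (1).

\smallskip
(2) We first construct a stable isotropic series $\tau$. We then show that, after a change of the variables $c,r_j$, it comes from a canonical transformation.

\smallskip
\emph{Step 1: the series $\tau$.}
For the moment regard $P,Q,w$ as independent variables, and put
\[
\varphi=\sum_{g\ge6n+9}\ep^{2g}\,w^{-n-1}a_{g,n}(Q)P^{1-g}.
\]
Let $(P,Q)\mapsto(\tilde P,\tilde Q)$ be the time-one map of the flow
\[
\dot P=2\varphi_Q,\qquad\dot Q=-2\varphi_P .
\]
It is a formal series in $\ep^2$, and it preserves $dP\wedge dQ$. Now substitute the series \eqref{PQ} for $P$ and $Q$, and define
\[
\tilde f=\sqrt{\tilde P}\,e^{-\tilde Q/z}=f\,\sqrt{\tilde P/P}\;e^{-(\tilde Q-Q)/z},
\qquad\tau=\rho^++\cL^{-1}\tilde f .
\]
Then $\tau=\rho+O(\ep^{18})$ is invariant, and its coefficient of $\ep^{2g}$ has degree $2g-1$. It has three further properties.

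\emph{It has weight $\ge-2$.} Each term of $\varphi$ has weight $\ge g-1-6(n+1)\ge2$. This is where the condition $g\ge6n+9$ is used. So $\dot Q$ and $\dot P/P$ have weight $\ge3$, and the same follows for $\tilde Q-Q$ and $\tilde P/P-1$. Hence $\tilde f/f$ has weight $\ge0$. Since $\rho$ has weight $-2$, the claim follows.

\emph{It is isotropic.} The even part of $\de\tau$ lies in $R_+$ and does not contribute to $\Omega$. We have $\de\tilde f=\tilde f\,(\de\tilde P/(2\tilde P)-\de\tilde Q/z)$, so \eqref{lap} gives
\begin{equation}\label{om}
\begin{split}
\Omega(\de_1\tau,\de_2\tau)&=[z^{-3}]\,\de_1\tilde f(z)\,\de_2\tilde f(-z)\\
&=\tfrac12[w^{-1}]\big(\de_1\tilde P\,\de_2\tilde Q-\de_1\tilde Q\,\de_2\tilde P\big).
\end{split}
\end{equation}
Because area is preserved, the expression in parentheses equals $\de_1P\,\de_2Q-\de_1Q\,\de_2P$. This has no negative powers of $w$.

\emph{It is stable.} The variations of the $r_{2k+1}$ are arbitrary and do not affect $\tau^-$. So $T_\tau$ is the direct sum of the even part of $R_+[[\ep^2]]$ and the set of all $\cL^{-1}\de\tilde f$. For the even summand the required property is clear. On odd series, $\pa^{-2}$ corresponds to multiplication by $w$. Now $\de\tilde f=\tilde f_P\,\de P+\tilde f_Q\,\de Q$, where $\de P$ and $\de Q$ are arbitrary power series in $w$. Hence $w\,\de\tilde f$ is again a variation of $\tilde f$.

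\smallskip
\emph{Step 2: the canonical transformation.}
We construct generators $e_g$ and variations $\de_g$, for $g\ge9$, such that
\[
\sigma=\cdots\exp(\ep^{20}V_{e_{10}})\exp(\ep^{18}V_{e_9})\rho,\qquad
\gamma=\cdots\exp(\ep^{20}\de_{10})\exp(\ep^{18}\de_9)
\]
satisfy $\sigma=\gamma\tau$. We require that $V_{e_g}$ and $\de_g$ are invariant, raise the degree by $2g$, and do not lower weights.

Any such $\gamma$ commutes with $\pa$ and with the residue, and conjugation by $\gamma$ permutes the variations. Hence $\gamma\tau$ is stable and isotropic.

Suppose that the factors of genus less than $g$ have been chosen, and that the corresponding partial products satisfy
\[
\gamma\tau-\sigma=\ep^{2g}\eta+O(\ep^{2g+2}).
\]
Then $\eta\in\pa^3R((\ze))$ is invariant, of degree $2g-1$ and of weight $\ge-2$. Both $\gamma\tau$ and $\sigma$ are isotropic, so for all variations $\de,\de'$
\[
\Omega(\de'\eta,\de\rho)+\Omega(\de'\rho,\de\eta)=0 .
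\]
Take $\de'=\sum r_j\,\pa/\pa r_j$, for which $\de'\rho=\rho$ and $\de'\eta=(1-2g)\eta$. We obtain
\begin{equation}\label{eta}
\Omega(\eta,\de\rho)=\de\ka,\qquad\ka=\frac{\Omega(\eta,\rho)}{2-2g}.
\end{equation}

The element $\ka$ is invariant and has degree $2g-2$. The operator $\pa^{-3}$ raises weights by $9$ and the residue raises them by $3$, so $\ka$ has weight $\ge8$. By Lemma \ref{L2} it is the residue of the functional \eqref{lift}, whose density with respect to $du$ has weight $\ge5$. Put $e_g=\de K/\de\rho$. Then $e_g$ has weight $\ge7$ and $\pa^3e_g$ has weight $\ge-2$. So $V_{e_g}$ does not lower weights.

By \eqref{dk} and \eqref{eta}, $\pa^3e_g-\eta$ is $\Omega$-orthogonal to $T$. By \eqref{lag} it equals $\de_g\rho$ for a unique variation $\de_g$. This variation is invariant and has the required degree. Since $\de_g\rho$ has weight $\ge-2$, formula \eqref{drho} shows that $\de_gc$ has weight $\ge3$ and that $\de_gr_j$ has weight $\ge{\rm wt}\,r_j$. So $\de_g$ does not lower weights either.

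The two new factors replace $\eta$ by $\eta+\de_g\rho-\pa^3e_g=0$, which completes the induction. In the limit, $\sigma=\gamma\tau$ is stable. By Lemma \ref{L4}, the transform $S^a_\ep$ of $S$ is a polynomial deformation.

\smallskip
\emph{Step 3: dependence on $a$.}
Suppose that two families first differ in genus $g$, so that their functions $\varphi$ differ by $\ep^{2g}\psi+\cdots$. The factors of lower genus coincide. The two series $\eta$ differ by the derivative $\dot\rho^-$ along $\dot P=2\psi_Q$, $\dot Q=-2\psi_P$. As in \eqref{om},
\[
\Omega(\dot\rho^-,\de\rho)=[w^{-1}](\psi_Q\,\de Q+\psi_P\,\de P)=\de\,[w^{-1}]\psi .
\]
By \eqref{eta} and homogeneity, the two residues $\ka$ differ by $[w^{-1}]\psi$. This is the stated class, and it is nonzero in $H_g$ by Theorem \ref{T2}.

Finally, suppose that a Miura transformation preserving $D$ relates the two deformations. If its first nonzero correction has order $\ep^{2j}$, then it changes the coefficient of $\ep^{2j}$, by the uniqueness in Lemma \ref{L1}. So $j\ge g$, and the difference at order $\ep^{2g}$ is trivial. This is a contradiction.
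\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The simplest case of Theorem \ref{T3}(2) is $\varphi=\ep^{18}w^{-1}P^{-8}$. Its leading term is generated by $\int u_{xx}^9u_x^{-1}dx$.

\item Every polynomial deformation carries a polynomial deformation of the Riemann hierarchy, which is Hamiltonian for $D$, $S_\ep$ and $J_\ep$. Indeed, let $v$ be the variable given by Theorem \ref{T1}(2), and put $f_n=\frac{\de}{\de u}\int\frac{v^{n+1}}{(n+1)!}dx$. Then $f_0=1$, $f_1=u$ and $Df_{n+2}=S_\ep f_n$. An element of $\cB$ whose $x$-derivative lies in $\cA$ is itself in $\cA$, so all $f_n$ are polynomial by induction.

\item The infinitesimal classification is complete, but the question of extension is not settled for every class. For $g\ge3$ we have not decided whether the parameters $a_{g,n}$ with $g-8\le6n\le g$ are obstructed. There are at most two of these in each genus, and we do not claim that the bound $g\ge6n+9$ is sharp.
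\end{itemize}

\end{document}
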